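# Adaptive Sampling Is Worth at Most a Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much can be gained by choosing noisy measurements adaptively when the unknown function lies in a bounded, convex and symmetric class. Suppose that some adaptive algorithm estimates the function, or merely finds a near-optimal decision for it, from $N$ queries. Then $O(N^2)$ points drawn independently from one fixed distribution suffice to estimate it to the same accuracy, up to a universal constant. This holds for every such class, every set of admissible queries and every seminorm loss. The order $N^2$ is exact. A few rounds of adaptivity cannot replace full adaptivity: for some classes, every algorithm with $r$ rounds needs $\Omega(N^2/(r\log^2N))$ queries. The upper bound extends to interactive protocols under privacy or communication constraints. Without symmetry, the gap can be exponential.

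## 1 Introduction and Overview

An unknown function $f$ belongs to a known class $F$. We may query it at points $x_1,x_2,\ldots$, and we then observe
$$y_t=f(x_t)+\xi_t,\qquad \xi_1,\xi_2,\ldots\ \text{i.i.d. } N(0,1). \tag{1}$$
An *adaptive* algorithm chooses each point after seeing the earlier responses. A *nonadaptive* one chooses all points beforehand. A *passive* one draws them independently from a fixed distribution. We ask how many more queries the last two can need than the first.

**Motivation.** For deterministic algorithms with exact data the answer is classical. If $F$ is convex and symmetric, adaptivity improves the worst-case error by at most a factor two (Bakhvalov, 1971; Gal and Micchelli, 1980). With random noise this fails, and polynomial gains occur already in linear bandits (Maiti et al., 2026). Convex symmetric classes include Hölder, Sobolev and kernel balls, as well as $\ell_1$-hulls of dictionaries. To our knowledge, the largest gain possible over such classes under (1) was unknown, as was whether it is polynomially bounded.

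**Overall Contribution and Contents.** We show that the largest gain is exactly quadratic. Section 2 gives the upper bound, Theorem 1, in three versions. The first does not depend on the class at all. The second improves it when there are few decisions or few dimensions. The third treats interactive protocols under information constraints. Section 3 shows that the first two versions are sharp up to constants, that the exponent two persists for any $N^{o(1)}$ rounds of adaptivity, and that symmetry is needed. Sections 4 and 5 discuss earlier work and the remaining questions. The proofs are in the appendices.

### 1.1 Why a square?

Run the adaptive algorithm on pure noise, and let $\mu$ be the average distribution of its queries. This is the passive design. The algorithm has to notice every function that matters for the loss, so each such function has squared $L^2(\mu)$-norm at least of order $1/N$.

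Now take $m$ passive samples, and let $X$ be half the difference between the truth and a draw from the posterior. By convexity and symmetry $X\in F$, so the adaptive algorithm must succeed on $X$ too. It learns at most $N/2$ nats about $X$. We show that $I$ nats can move the conditional mean of $X$ by only $O(I/m)$ in squared $L^2(\mu)$-norm. Once $m$ is of order $N^2$, that conditional mean is too small to matter. The algorithm can then succeed on $X$ only if $X$ is itself negligible for the loss.

## 2 The Quadratic Bound

**Mathematical Preliminaries.** A *problem* consists of:

- a compact metric space $\mathcal X$, possibly finite;
- a compact convex set $F=-F\subset C(\mathcal X)$ of functions bounded by $1$ in absolute value;
- a nonempty weak\* compact set $\mathcal L$ of continuous linear functionals on $C(\mathcal X)$, called *decisions*.

We write
$$h(f)=\max_{\ell\in\mathcal L}\ell(f),\qquad \operatorname{reg}(f,\ell)=h(f)-\ell(f),\qquad \|f\|=h(f)+h(-f).$$
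Then $\|\cdot\|$ is a seminorm and $0\le\operatorname{reg}(f,\ell)\le\|f\|$. The $L^2(\nu)$ norm and inner product are written $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$. Algorithms may be randomised. Logarithms are natural unless a base is shown.

**Definition 1.** Let $\varepsilon>0$. An algorithm with output $\hat\ell\in\mathcal L$ is *$\varepsilon$-accurate* if
$$\mathbf E_f\operatorname{reg}(f,\hat\ell)\le\varepsilon+\|f\|/4\qquad\text{for all }f\in F. \tag{2}$$

This is a weak requirement. It holds if the regret is at most $\varepsilon$ in expectation, or with probability $3/4$. If $\hat\ell$ maximises $\ell(\hat f)$ for an estimate $\hat f$, then
$$\operatorname{reg}(f,\hat\ell)\le\|\hat f-f\|. \tag{3}$$
So an estimator with error at most $\varepsilon$, in either sense, also gives an $\varepsilon$-accurate algorithm.

**Theorem 1.** *Suppose that a problem has an $\varepsilon$-accurate adaptive algorithm with $N\ge1$ queries. Then there is a distribution $\nu$ on $\mathcal X$ with the following property. For every $m\ge1440N^2$, some estimator based on $m$ observations (1) at i.i.d. points from $\nu$ satisfies*
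$$\sup_{f\in F}\mathbf E_f\|\hat f-f\|\le100\,\varepsilon. \tag{4}$$
*One may take for $\nu$ the average distribution of the algorithm's queries when $f=0$.*

**Example 1 [Active regression].** Every continuous seminorm arises as $\|\cdot\|$: take $\mathcal L$ to be its dual unit ball scaled by $1/2$. Theorem 1 therefore covers all $L^p$ losses and the estimation of $Sf$ for any bounded linear operator $S$. Letting $\mathcal X$ index a family of linear measurements, it also covers linear inverse problems with any prescribed set of sensors.

**Example 2 [Bandit optimisation].** Let $\mathcal L$ consist of the point evaluations. The task is then to find a near-maximiser of $f$, and $\|f\|=\max f-\min f$. If $N$ adaptive queries find one good point, then $O(N^2)$ passive samples recover the whole function uniformly, up to an additive constant.

### 2.1 Few decisions or few dimensions

Let $d$ be the dimension of the span of $F$. Both $d$ and $|\mathcal L|$ may be infinite.

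**Theorem 1, Refinement.** *For a suitable $\nu$, conclusion (4) holds for every positive integer*
$$m\ge1440\,N\min\{N,\ \sqrt d,\ \log|\mathcal L|\}. \tag{5}$$

In Example 2 with a finite domain, adaptivity thus saves at most a factor $O(\log|\mathcal X|)$, whatever the class.

### 2.2 Privacy and communication constraints

Let $p_0$ be a distribution on a finite set $\mathcal Z$. Let $F$ be a compact convex symmetric set of functions on $\mathcal Z$ with $|f|\le1/2$ and $\mathbf E_{p_0}f=0$, and let $\mathcal L$ be a nonempty compact set of linear functionals.

Users hold independent samples from $(1+f)p_0$. Each user sends one message through a channel taken from a given finite family, with finite output alphabets. The family may, for instance, consist of locally private or one-bit channels. In a *sequentially interactive* protocol, each channel may depend on public randomness and on the earlier messages.

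**Theorem 1, Constrained Version.** *Suppose that a sequentially interactive protocol with $N\ge1$ users is $\varepsilon$-accurate. Then (4) is attained with $m=1440N^2$ users whose channels are drawn publicly and independently from one fixed distribution.*

## 3 Sharpness

### 3.1 One round

Our lower bounds concern the regret. By (3), they hold for the estimation error as well.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is a constant $C$ with the following property. For all integers $D,K\ge1$ there is a problem with $d=D^2$ and $|\mathcal L|=D2^D$ such that, with $\alpha=K^{-1/2}$:*

1. *an adaptive estimator with at most $CKD$ queries has worst-case expected error at most $\varepsilon\alpha$;*
2. *every nonadaptive algorithm with at most $KD^2/4$ queries has worst-case expected regret at least $\alpha/2$.*

Take $\varepsilon=1/400$. The loss in sample size is then a factor of order $D$, which is the order of both $\sqrt d$ and $\log|\mathcal L|$. For $K=1$ it is also the order of $N$. So each term in (5) is sharp up to a constant.

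### 3.2 Several rounds

An *$r$-round* algorithm submits its queries in $r$ batches, each depending only on the responses to earlier batches. One might hope that a few rounds recover most of the gain from adaptivity. In general they do not.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there are constants $c,C>0$ with the following property. For all integers $n\ge C$ and $1\le r\le cn/\log^2n$ there is a problem on a finite domain such that:*

1. *an adaptive estimator with at most $Cn$ queries has worst-case expected error at most $\varepsilon$;*
2. *every $r$-round algorithm with at most $cn^2/(r\log^2n)$ queries has worst-case expected regret at least $1/2$.*

To combine the results, consider all problems and all $\varepsilon>0$ for which $N$ adaptive queries give worst-case expected error at most $\varepsilon$. Let $G(N,r)$ be the least number of queries that always suffices for error $100\varepsilon$ in $r$ rounds. Theorem 1, together with Theorems 2 and 3 at $\varepsilon=1/400$, gives the following.

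**Corollary 1.** *We have $G(N,1)=\Theta(N^2)$. Moreover, for a universal $c>0$, all large $N$ and all $1\le r\le cN/\log^2N$,*
$$\frac{cN^2}{r\log^2N}\le G(N,r)\le1440N^2.$$
*In particular, $G(N,r)=N^{2-o(1)}$ whenever $r=N^{o(1)}$.*

### 3.3 The role of symmetry

**Proposition 1.** *Drop the requirement $F=-F$. For every $\varepsilon\in(0,1)$ and $D\ge2$ there is then a problem in which $O_\varepsilon(\log D)$ adaptive queries give worst-case expected error at most $\varepsilon$, while every nonadaptive algorithm with at most $D/4$ queries has worst-case expected regret at least $1/2$.*

## 4 Earlier and Related Work

**The adaption problem.** Running an algorithm on the zero function to obtain a nonadaptive design is the idea behind the classical theorem of Bakhvalov (1971) and Gal and Micchelli (1980). Our design is its statistical counterpart. Novak (1996) asked whether that theorem survives randomisation. Heinrich (2024) showed that it does not, and Kunsch and Wnuk (2024) found larger gaps.

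Krieg et al. (2024, 2026) bound the gain when arbitrary linear functionals can be measured exactly. Their 2024 paper also treats function values under the uniform norm, and singles out function values in general as a main open problem. We settle the noisy form of that question for bounded symmetric classes. We make no claim about exact function values. For the general theory of noisy information, see Plaskota (1996).

**Active learning and bandits.** For particular classes, adaptivity is known to help little. Examples are Hölder balls (Castro et al., 2005) and sparse vectors (Arias-Castro et al., 2013). Maiti et al. (2026) determine the nonadaptive complexity of linear bandits with an unconstrained parameter, and exhibit a polynomial gain. Their example and Heinrich's both screen many blocks and then estimate a few. The construction for Theorem 2 uses the same mechanism.

The closest general result is that of Chen et al. (2024). For convex classes, they determine the adaptive sample complexity up to polynomial factors through an exploration term and an estimation term. Our factors $N$ and $I$ play similar roles. Their upper bound comes from an adaptive algorithm, so it does not bound the gain from adaptivity.

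**Information constraints.** Interaction can help exponentially under local privacy (Kasiviswanathan et al., 2011). Acharya et al. (2020, 2022) give further separations for testing and structured estimation. Section 2.2 identifies a general setting in which the gain is at most quadratic.

**Techniques.** Bounding the shift of a mean by mutual information follows Russo and Zou (2016). We express this through e-variables, which are nonnegative variables of mean at most one. Their expected logarithm under an alternative is at most the Kullback–Leibler divergence; see Grünwald et al. (2019). The dimension bound uses the design of Kiefer and Wolfowitz (1960). Theorem 3 combines pointer chasing, as in Nisan and Wigderson (1993), with the coset codes of Ozarow and Wyner (1984).

## 5 Discussion and Open Problems

The design in Theorem 1 is explicit, but the estimator comes from a minimax argument. We do not know whether an efficient adaptive algorithm yields an efficient passive one. We have not tried to optimise the constants.

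Corollary 1 determines the exact order for one round, and the exponent for any subpolynomial number of rounds. For polynomially many rounds a gap remains: we do not know whether about $N^2/r$ queries always suffice.

## References

- Acharya, Canonne, Liu, Sun and Tyagi (2020). Interactive inference under information constraints. arXiv:2007.10976.
- Acharya, Canonne, Sun and Tyagi (2022). The role of interactivity in structured estimation. arXiv:2203.06870.
- Arias-Castro, Candès and Davenport (2013). On the fundamental limits of adaptive sensing. *IEEE Trans. Inf. Theory* 59.
- Bakhvalov (1971). On the optimality of linear methods for operator approximation in convex classes of functions. *USSR Comput. Math. Math. Phys.* 11.
- Castro, Willett and Nowak (2005). Faster rates in regression via active learning. *NIPS*.
- Chen, Foster, Han, Qian, Rakhlin and Xu (2024). Assouad, Fano, and Le Cam with interaction. arXiv:2410.05117.
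- Gal and Micchelli (1980). Optimal sequential and non-sequential procedures for evaluating a functional. *Appl. Anal.* 10.
- Grünwald, de Heide and Koolen (2019). Safe testing. arXiv:1906.07801.
- Heinrich (2024). Randomized complexity of parametric integration and the role of adaption I. *J. Complexity* 81.
- Kasiviswanathan, Lee, Nissim, Raskhodnikova and Smith (2011). What can we learn privately? *SIAM J. Comput.* 40.
- Kiefer and Wolfowitz (1960). The equivalence of two extremum problems. *Canad. J. Math.* 12.
- Krieg, Novak and Ullrich (2024). On the power of adaption and randomization. arXiv:2406.07108.
- Krieg, Novak and Ullrich (2026). On the power of adaption and randomization 2: Non-symmetric convex sets. arXiv:2610.33733.
- Kunsch and Wnuk (2024). Uniform approximation of vectors using adaptive randomized information. arXiv:2408.01098.
- Maiti, Xu and Jamieson (2026). On the power of adaptivity for $\varepsilon$-best arm identification in linear bandits. arXiv:2605.15663.
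- Nisan and Wigderson (1993). Rounds in communication complexity revisited. *SIAM J. Comput.* 22.
- Novak (1996). On the power of adaption. *J. Complexity* 12.
- Ozarow and Wyner (1984). Wire-tap channel II. *AT&T Bell Lab. Tech. J.* 63.
- Plaskota (1996). *Noisy Information and Computational Complexity*. Cambridge University Press.
- Russo and Zou (2016). Controlling bias in adaptive data analysis using information theory. *AISTATS*.

# Appendix

## A Theorem 1 and Its Versions

Fix an $\varepsilon$-accurate algorithm $\mathcal A$. By padding, assume that it makes exactly $N$ queries. Let $P_f$ be the law of its transcript, including its random seed. Put $\mu=N^{-1}\sum_{t=1}^NP_0(x_t\in\cdot\,)$.

### A.1 Functions that matter are visible under $\mu$

**Lemma 1.** *Every $f\in F$ satisfies $\|f\|\le8\varepsilon\max\{1,\,4\sqrt N\|f\|_\mu\}$.*

*Proof.* By the chain rule, $\mathrm{KL}(P_0\|P_{\pm f})=N\|f\|_\mu^2/2$. By Pinsker's inequality, both total variation distances are at most $\sqrt N\|f\|_\mu/2$. Since the regret lies in $[0,\|f\|]$, (2) gives
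$$\mathbf E_0\operatorname{reg}(\pm f,\hat\ell)\le\varepsilon+\tfrac14\|f\|+\tfrac12\sqrt N\|f\|_\mu\|f\|.$$
For every $\ell$ we have $\operatorname{reg}(f,\ell)+\operatorname{reg}(-f,\ell)=\|f\|$. Adding the two bounds therefore gives
$$\|f\|\le2\varepsilon+\tfrac12\|f\|+\sqrt N\|f\|_\mu\|f\|.$$
If $4\sqrt N\|f\|_\mu\le1$, this yields $\|f\|\le8\varepsilon$. Otherwise, apply that conclusion to $f/(4\sqrt N\|f\|_\mu)$, which lies in $F$. ∎

### A.2 The ambiguity left by passive samples

Fix a distribution $\nu$ and a finitely supported prior on $F$. Draw $\theta$ from the prior, and generate $m$ passive observations $(x_i,y_i)$ of $\theta$ with $x_i\sim\nu$. Draw $\theta'$ from the posterior, independently of $\theta$ given these data. Set
$$X=(\theta-\theta')/2.$$
Then $X$ takes finitely many values in $F$ and has the same law as $-X$. Also, $(\theta',\text{data})$ has the same law as $(\theta,\text{data})$.

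**Lemma 2.** *Let $T$ be any random element jointly distributed with $X$, and let $M=\mathbf E[X\mid T]$. Then*
$$\mathbf E\|M\|_\nu^2\le8\,I(X;T)/m.$$

*Proof.* Fix $g\in C(\mathcal X)$ with $|g|\le1/4$. The function $z=g\theta+g^2/2$ satisfies $|z|\le\frac98|g|\le1$, so $e^z\le1+z+z^2$. Since $\frac12+\frac{81}{64}\le2$, a single observation satisfies
$$\mathbf E\big[e^{g(x)y}\mid\theta\big]=\int e^z\,d\nu\le\exp\big(\langle g,\theta\rangle_\nu+2\|g\|_\nu^2\big). \tag{6}$$

Let $S=\sum_ig(x_i)y_i$. Applying (6) to $-g$ with $\theta$, and to $g$ with $\theta'$, gives
$$\mathbf Ee^{m\langle g,\theta\rangle_\nu-S}\le e^{2m\|g\|_\nu^2},\qquad \mathbf Ee^{S-m\langle g,\theta'\rangle_\nu}\le e^{2m\|g\|_\nu^2}.$$
The data cancel in the geometric mean of the two integrands. By Cauchy–Schwarz,
$$E_g=\exp\big(m\langle g,X\rangle_\nu-2m\|g\|_\nu^2\big)$$
has mean at most one under the law $P$ of $X$.

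For every $Q\ll P$, Jensen's inequality now gives $\mathbf E_Q\log E_g\le\mathrm{KL}(Q\|P)$. The choice $g=\frac14\mathbf E_QX$ is allowed, and it gives
$$\tfrac m8\,\|\mathbf E_QX\|_\nu^2\le\mathrm{KL}(Q\|P).$$
Take for $Q$ the conditional law of $X$ given $T$, and average over $T$. ∎

### A.3 Running the algorithm on the ambiguity

For the analysis only, run $\mathcal A$ on the function $X$, with fresh noise and a fresh seed. Let $T$ be either its full transcript or just its output $\hat\ell$. Put $M=\mathbf E[X\mid T]$, which lies in $F$ by convexity.

**Lemma 3.** *We have $\mathbf E\|\theta-\theta'\|\le72\varepsilon+256\varepsilon\sqrt\Gamma$, where $\Gamma=N\,\mathbf E\|M\|_\mu^2$.*

*Proof.* By symmetry, $\mathbf Eh(X)=\frac12\mathbf E\|X\|$ and $\mathbf EM=\mathbf EX=0$. Fix $\ell_0\in\mathcal L$. Since $\hat\ell$ is determined by $T$,
$$\mathbf E\hat\ell(X)=\mathbf E\hat\ell(M)=\mathbf E(\hat\ell-\ell_0)(M)\le\mathbf E\|M\|.$$
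Averaging (2) over $X$ gives
$$\tfrac12\mathbf E\|X\|\le\mathbf E\|M\|+\varepsilon+\tfrac14\mathbf E\|X\|.$$
Hence $\mathbf E\|\theta-\theta'\|=2\mathbf E\|X\|\le8\varepsilon+8\mathbf E\|M\|$. By Lemma 1 and Jensen's inequality, $\mathbf E\|M\|\le8\varepsilon+32\varepsilon\sqrt\Gamma$. ∎

We now show that each of the three terms in (5) gives $\Gamma\le1/90$. In each case $\nu$ is chosen independently of the prior.

**The term $N$.** Take $\nu=\mu$ and let $T$ be the transcript. Since $|X|\le1$, the chain rule gives $I(X;T)\le\mathbf E\,\mathrm{KL}(P_X\|P_0)\le N/2$. Lemma 2 yields $\Gamma\le4N^2/m$.

**The term $\log|\mathcal L|$.** Take $\nu=\mu$ and $T=\hat\ell$. Then $I(X;T)\le\log|\mathcal L|$, so $\Gamma\le8N\log|\mathcal L|/m$.

**The term $\sqrt d$.** The Kiefer–Wolfowitz theorem provides a distribution $\rho$ such that $g(x)^2\le d\|g\|_\rho^2$ for all $x\in\mathcal X$ and all $g$ in the span of $F$. Take $\nu=(\mu+\rho)/2$ and let $T$ be the transcript.

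In this paragraph, $(x_t,y_t)$ are the queries and responses of $\mathcal A$. Let $\mathcal H_t$ be generated by its seed and its first $t$ responses. Put
$$v_t=\operatorname{Var}(X(x_t)\mid\mathcal H_{t-1}),\qquad \Delta_t=\mathbf E[X\mid\mathcal H_t]-\mathbf E[X\mid\mathcal H_{t-1}].$$
Given $\mathcal H_{t-1}$, the response $y_t$ has variance $1+v_t$ and covariance $v_t$ with $\Delta_t(x_t)$. By Cauchy–Schwarz,
$$\mathbf E[\Delta_t(x_t)^2\mid\mathcal H_{t-1}]\ge v_t^2/(1+v_t).$$
Gaussians maximise entropy at a given variance, and $\log(1+v)\le v/\sqrt{1+v}$ for $v\ge0$. Therefore
$$I(X;T)\le\tfrac12\sum_t\mathbf E\log(1+v_t)\le\tfrac12\Big(N\sum_t\mathbf E\Delta_t(x_t)^2\Big)^{1/2}\le\tfrac12\big(2dN\,\mathbf E\|M\|_\nu^2\big)^{1/2}.$$
The last step uses $\Delta_t(x_t)^2\le2d\|\Delta_t\|_\nu^2$ and the orthogonality of martingale increments. Together with Lemma 2, this gives $\mathbf E\|M\|_\nu^2\le32dN/m^2$. Since $\mu\le2\nu$, we obtain $\Gamma\le64dN^2/m^2$.

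### A.4 From priors to the worst case

By Lemma 3 and $\Gamma\le1/90$, posterior sampling has Bayes risk at most $99\varepsilon$ for every finitely supported prior.

Let $F_0\subset F$ be a finite $\delta$-net in the uniform norm. The risk vectors on $F_0$ of randomised $F_0$-valued estimators form a convex set. Some vector in this set has all coordinates below $99.5\varepsilon$. Otherwise, a separating hyperplane would give a prior on $F_0$ under which every such estimator has risk at least $99.5\varepsilon$.

Take the corresponding estimator. If $f$ is within $\delta$ of $f_0\in F_0$, their data distributions are within $\sqrt m\,\delta/2$ in total variation. The seminorm is continuous, and it is bounded on $F-F$. For sufficiently small $\delta$, the risk at every $f\in F$ is thus at most $100\varepsilon$. This proves Theorem 1 and its refinement. ∎

### A.5 The constrained version

For a channel $x$, let $P^x$ be the law of its output when the input $Z$ has law $p_0$. Define
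$$\bar f(x,y)=\mathbf E_{p_0}[f(Z)\mid\text{channel }x\text{ outputs }y].$$
The map $f\mapsto\bar f$ is linear. For $f\in F$, the function $\bar f(x,\cdot)$ has $P^x$-mean zero and is bounded by $1/2$. Under $f$, the output has law $(1+\bar f(x,\cdot))P^x$.

Let $\mu$ be the average law of the pairs $(x_t,y_t)$ when $f=0$, and draw the passive channels from its first marginal. Repeat the proof with the semi-inner product $\langle f,g\rangle_\mu=\int\bar f\bar g\,d\mu$. The Gaussian model entered in three places.

- For $|u|\le1/2$ we have $u-\log(1+u)\le u^2$. Hence $\mathrm{KL}(P_0\|P_f)\le N\|f\|_\mu^2$, and Lemmas 1 and 3 hold with $2N$ in place of $N$.
- For $g\in\frac14F$ we have $\mathbf E_\theta e^{\bar g(x,y)}\le1+\langle g,\theta\rangle_\mu+\frac32\|g\|_\mu^2$. This replaces (6), so Lemma 2 holds with $S=\sum_i\bar g(x_i,y_i)$.
- Each message has divergence at most $\int\bar f^2\,dP^x\le1/4$ from $P^x$. Hence $I(X;T)\le N/4$.

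Together these give $\Gamma\le4N^2/m$. Section A.4 applies as before, since the data distribution is continuous in $f$. ∎

## B Proofs for Section 3

For $g\in\mathbb R^n$, write $|g|_1=n^{-1}\sum_i|g_i|$ and $|g|_\infty=\max_i|g_i|$. A unit-noise query to $g_i$ can be simulated by $K$ queries to $g_i/\sqrt K$: add the responses and divide by $\sqrt K$.

### B.1 A screening test

**Lemma 4.** *Let $\gamma\in(0,1]$ and $\delta\in(0,1/4]$. There is a test that makes $O_\gamma(\log(1/\delta))$ unit-noise queries to $g\in[-1,1]^n$ and passes with probability at least $1-\delta$ if $|g|_1\ge\gamma$, and at most $\delta$ if $|g|_\infty\le\gamma/4$.*

*Proof.* If $|g|_1\ge\gamma$, at least a fraction $\gamma/2$ of the coordinates have $|g_i|\ge\gamma/2$. Then $\lceil6/\gamma\rceil$ uniformly sampled coordinates include one of these with probability at least $7/8$.

Query each sampled coordinate $O_\gamma(1)$ times, so that all the averages have error below $\gamma/8$ with probability at least $7/8$. Pass if some average exceeds $3\gamma/8$ in absolute value. In both cases this errs with probability at most $1/4$. Take a majority vote over $O(\log(1/\delta))$ repetitions. ∎

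### B.2 Proof of Theorem 2

Let $\mathcal X=[D]\times[D]$, and write $g_j=g(j,\cdot)$ for block $j$. Put
$$F=\Big\{\alpha g:\ \sum_j|g_j|_\infty\le1\Big\},\qquad \ell_{j,s}(f)=\frac1D\sum_is_if(j,i),$$
for $j\in[D]$ and $s\in\{\pm1\}^D$. Then $\|f\|=2\max_j|f_j|_1$.

**The adaptive estimator.** At a cost of a factor $K$ we may query $g$ directly. Let $\gamma=\varepsilon/10$. On each block, repeat the test of Lemma 4 with $\delta=\gamma^2$. Discard the block as soon as failures outnumber passes, and keep it if it survives $D$ tests.

At most $1/\gamma$ blocks have $|g_j|_1\ge\gamma$. By the gambler's ruin formula, each is discarded with probability at most $\delta/(1-\delta)\le2\gamma^2$.

All but at most $4/\gamma$ blocks have $|g_j|_\infty\le\gamma/4$. Such a block is tested at most $1/(1-2\delta)\le2$ times on average, so it is kept with probability at most $2/D$. The expected number of tests is therefore at most $5D/\gamma$, and the expected number of kept blocks is at most $5/\gamma$.

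Estimate each coordinate of each kept block by averaging $\lceil25\gamma^{-4}\rceil$ fresh queries. Estimate the other blocks by zero. Then
$$\mathbf E\max_j|\hat g_j-g_j|_1\le\gamma+\gamma+2\gamma.$$
The three terms come from kept blocks, discarded blocks with $|g_j|_1<\gamma$, and wrongly discarded blocks.

The expected number of queries is at most some $C_\gamma D$. Abort with output zero rather than exceed $C_\gamma D/\gamma$ queries. By Markov's inequality, this adds at most $\gamma$ to the displayed bound. Thus $\mathbf E\|\hat f-f\|\le10\gamma\alpha=\varepsilon\alpha$.

**The lower bound.** Choose a block $J$ and signs $\sigma\in\{\pm1\}^D$ uniformly. Let $f$ equal $\alpha\sigma$ on block $J$ and zero elsewhere, so that $h(f)=\alpha$.

Let $n_i$ be the number of queries at $(J,i)$ in a nonadaptive design of size $m$. The design is independent of $(J,\sigma)$, so $\mathbf E\sum_in_i=m/D$. Given the design and $J$, the expected absolute posterior mean of $\sigma_i$ equals the total variation distance between $N(\alpha,1)^{\otimes n_i}$ and $N(-\alpha,1)^{\otimes n_i}$. By Pinsker's inequality, this is at most $\alpha\sqrt{n_i}$. Hence
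$$\mathbf E\hat\ell(f)\le\frac{\alpha^2}D\sum_i\mathbf E\sqrt{n_i}\le\frac{\alpha^2\sqrt m}{D},$$
which is at most $\alpha/2$ when $m\le KD^2/4$. ∎

### B.3 Proof of Theorem 3

We hide a strong signal at a leaf of a binary tree and mark the path to it with weak signals. The marks are codewords. Near-orthogonality prevents convex combinations from erasing the path, and limited independence prevents a mark from revealing the leaf.

**Parameters.** Put $\gamma=\varepsilon/8$. Choose $\beta\in(0,1/2)$ with binary entropy at most $\gamma^2/32$ bits. Set
$$p=\lfloor\gamma^2n/16\rfloor,\quad k=\lfloor\beta n\rfloor,\quad q=\lceil\log_2(16n^2)\rceil,$$
$$H=(r+1)q,\quad K=\Big\lfloor\frac n{H\log n}\Big\rfloor,\quad \alpha=K^{-1/2}.$$
For small $c$ and large $n$ we have $H\le p$, $K\ge1$ and $k\ge\max\{2,\beta n/2\}$. Decreasing $c$ further ensures that every $m\le cn^2/(r\log^2n)$ satisfies
$$m\le\kappa nK\le n^2,\qquad \kappa=\big(\beta/(64e)\big)^2. \tag{7}$$

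**The code.** Let $B$ be a uniformly random $n\times(H+p)$ matrix over $\mathbb F_2$. For $a=(u,v)\in\mathbb F_2^H\times\mathbb F_2^p$, put $s_i(a)=(-1)^{(Ba)_i}$. We need two properties:

- **(a)** $|n^{-1}\sum_is_i(a)s_i(a')|\le\gamma/2$ whenever $a\ne a'$.
- **(b)** For fixed $u$ and uniform $v$, any $k$ coordinates of $s(u,v)$ are independent uniform signs.

By Hoeffding's inequality and a union bound over $a+a'\ne0$, property (a) fails with probability at most $2^{2p+1}e^{-\gamma^2n/8}$. Property (b) holds if any $k$ rows of the submatrix formed by the last $p$ columns are linearly independent. This fails with probability at most $2^{-p}\sum_{j\le k}\binom nj\le2^{\gamma^2n/32-p}$. Both bounds tend to zero, so for large $n$ we can fix a matrix with both properties.

**The problem.** The query points are pairs $(z,i)$, where $z$ is a binary string of length at most $H$ and $i\in[n]$. For $a=(u,v)$, define
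$$f_a(z,i)=\begin{cases}s_i(a)&\text{if }z=u,\\ \alpha s_i(a)&\text{if }z\text{ is a proper prefix of }u,\\ 0&\text{otherwise,}\end{cases}\qquad \ell_a(f)=\frac1n\sum_is_i(a)f(u,i).$$
Let $F=\{\sum_aw_af_a:\sum_a|w_a|\le1\}$, and let $\mathcal L$ consist of the $\ell_a$.

**The adaptive estimator.** For the analysis, fix a representation $f=\sum_aw_af_a$. Say that $(u,v)$ is *below* $z$ if $z$ is a prefix of $u$, and put
$$g_z=\sum_{a\text{ below }z}w_as(a).$$
A unit-noise query to $g_z$ costs at most $K$ queries to $f$.

Call $z$ *heavy* if some $a$ below it has $|w_a|\ge\gamma$. Correlating $g_z$ with $s(a)$ and using (a) then gives $|g_z|_1\ge\gamma/2$. Call $z$ *light* if $\sum_{a\text{ below }z}|w_a|\le\gamma/8$, in which case $|g_z|_\infty\le\gamma/8$. Each level has fewer than $8/\gamma$ nodes that are not light.

Start by keeping the root. At each level, test both children of every kept node using Lemma 4, with threshold $\gamma/2$ and $\delta=\gamma^2/(16H)$. Keep the children that pass. If more than $8/\gamma$ pass at some level, abort with output zero.

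There are at most $16H/\gamma$ tests. With probability at least $1-\gamma$, no tested heavy node fails and no tested light node passes. On this event the search does not abort. It also keeps every heavy leaf, because all ancestors of a heavy leaf are heavy.

At each kept leaf, estimate every coordinate by averaging $\lceil64\gamma^{-4}\rceil$ fresh queries. Set $\hat f=0$ elsewhere. The sum of the $|\cdot|_1$-errors at kept leaves has mean at most $\gamma$. By (a), $|\ell_a(f)|\le3\gamma/2$ if the leaf of $a$ is not heavy, and $|\ell_a(f)|\le1$ always. Therefore
$$\mathbf E\|\hat f-f\|\le2\,\mathbf E\max_a|\ell_a(\hat f-f)|\le2\big(\gamma+\tfrac32\gamma+\gamma\big)\le\varepsilon.$$
The number of queries is $O_\gamma(KH\log H+n)=O_\gamma(n)$.

**The lower bound.** Fix an $r$-round algorithm that makes at most $m$ queries, with $m$ as in (7). Draw $a=(u,v)$ uniformly, and let $f=f_a$ and $s=s(a)$. An output whose leaf differs from $u$ has regret $1$. It suffices to show that this happens with probability at least $1/2$.

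Call a query $(z,i)$ in round $j$ a *hit* if $z$ is a prefix of $u$ of length at least $jq$. We compare the true experiment with two others.

- In the *censored* experiment, hits receive pure noise. All other responses are as before.
- The *ideal* experiment is the censored one, except that $s$ is uniform on $\{\pm1\}^n$ and independent of $u$.

In both, every nonzero signal has size $\alpha$. Let $\chi_{t,i}$ indicate that query $t$ has coordinate $i$, lies at a prefix of $u$, and is not a hit. Put
$$S_i=\alpha\sum_t\chi_{t,i}\,y_t.$$
Let $\mathcal E$ be the event that there is no hit, that the output leaf differs from $u$, and that $\sum_i|S_i|\le k/(2e)$. This event is determined by $u$ and the transcript.

*Step 1: in the ideal experiment, $\mathcal E$ has probability at least $3/4$.* The responses before round $j$ depend on $u$ only through its first $(j-1)q$ bits. Given the past, each query in round $j$ is therefore a hit with probability at most $2^{-q}$. So a hit occurs with probability at most $m2^{-q}\le1/16$. The whole transcript is independent of the last $q$ bits of $u$. So the output leaf equals $u$ with probability at most $2^{-q}\le1/16$.

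Given $(u,s)$, the indicators $\chi_{t,i}$ are predictable. Thus $\sum_t\chi_{t,i}\xi_t$ has second moment $\mathbf E\sum_t\chi_{t,i}$. By Cauchy–Schwarz and (7),
$$\mathbf E\sum_i|S_i|\le\alpha^2m+\alpha\sqrt{nm}\le2\sqrt\kappa\,n\le\frac k{16e}.$$
By Markov's inequality, the last condition in $\mathcal E$ fails with probability at most $1/8$.

*Step 2: passing to the censored experiment.* Given $u$, the likelihood of a transcript depends on $s$ only through the factor
$$\exp\Big(\sum_is_iS_i\Big)=\prod_i\cosh S_i\ \prod_i(1+s_i\tanh S_i).$$
So the density ratio of $(u,\text{transcript})$, censored over ideal, is
$$R=\mathbf E_v\prod_i\big(1+s_i(u,v)\tanh S_i\big),$$
where the $S_i$ are held fixed. Expand the product. By (b), the terms of degrees $1,\ldots,k$ have mean zero. On $\mathcal E$, using $j!\ge(j/e)^j$,
$$|R-1|\le\sum_{j>k}\frac{(\sum_i|S_i|)^j}{j!}\le\sum_{j>k}2^{-j}\le\frac14.$$
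Hence $\mathcal E$ has probability at least $9/16$ in the censored experiment.

*Step 3: passing to the true experiment.* The true and censored experiments have the same density on transcripts without a hit. So $\mathcal E$ has probability at least $9/16>1/2$ in the true experiment as well. ∎

### B.4 Proof of Proposition 1

Let $\gamma=\varepsilon/12$. By Hoeffding's inequality and a union bound, there are sign vectors $s(1),\ldots,s(D)$ of length $n=O(\gamma^{-2}\log D)$ whose pairwise normalised inner products are at most $\gamma$ in absolute value.

Let $\mathcal X$ be the disjoint union of $[D]$ and $[n]$. For $j\in[D]$ and $\sigma=\pm1$, let $f_{j,\sigma}$ equal $\sigma\mathbf 1_{\{j\}}$ on $[D]$ and $s(j)$ on $[n]$. Let $F$ be the convex hull of these functions. Let $\mathcal L$ consist of the evaluations at points of $[D]$ and their negatives.

For $f\in F$, fix a convex representation and let $w_j$ be the total weight of $f_{j,1}$ and $f_{j,-1}$. Then $|f(j)|\le w_j$. Query each point of $[n]$ exactly $\lceil\gamma^{-2}\rceil$ times. Let $\hat w_j$ be the normalised inner product of the resulting averages with $s(j)$. Then $\Delta=\max_j|\hat w_j-w_j|$ has mean at most $2\gamma$.

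Select the $\lceil1/\gamma\rceil$ indices with the largest $\hat w_j$, or all indices if there are fewer. If some index is left out, then some selected index has weight at most $\gamma$. Hence every unselected index has $w_j\le\gamma+2\Delta$. Estimate $f$ at the selected indices with total expected error at most $\gamma$, which takes $O_\gamma(1)$ queries, and estimate it by zero elsewhere. Then $\mathbf E\|\hat f-f\|\le2(\gamma+5\gamma)=\varepsilon$.

For the lower bound, take $f=f_{J,\sigma}$ with $(J,\sigma)$ uniform. A nonadaptive design of size $m$ queries $J$ at most $m/D$ times on average, and only those queries depend on $\sigma$. As in Section B.2, $\mathbf E\hat\ell(f)\le\sqrt{m/D}$, whereas $h(f)=1$. For $m\le D/4$, the expected regret is therefore at least $1/2$. ∎
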